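\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\underline{b}}
\newcommand{\ub}{\overline{b}}

\title{Upper bounds for coloring boxes with small clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Divide-and-conquer shows that an intersection graph of $n$ axis-parallel boxes in $\mathbb{R}^d$ with bounded clique number has an independent set of size $\Omega(n/(\log n)^{d-2})$. Tomon proved that the exponent $d-2$ is the right one if cliques of size about $\log n/\log\log n$ are allowed, and left the case of bounded clique number open.

We show that in this case the exponent can essentially be halved. For fixed $d$ and $r$, every $K_r$-free intersection graph of $n$ boxes in $\mathbb{R}^d$ has an independent set of size at least
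$$\frac{n}{(\log n)^{d/2+o(1)}}.$$
Hence the divide-and-conquer bound is not optimal in any dimension $d\geq 5$. More generally, the fractional chromatic number is at most $O(\omega^{O(1)}(\log n)^{d/2+\eps})$ for every $\eps>0$, where $\omega$ is the clique number. We deduce corresponding bounds on the chromatic, piercing and Ramsey numbers of boxes.
\end{abstract}

\section{Introduction}

Many upper bounds for axis-parallel boxes in $\mathbb{R}^d$ come from the same argument: cut the family with a hyperplane, recurse on both sides, and treat the boxes meeting the hyperplane as a family in $\mathbb{R}^{d-1}$. This costs one logarithm for every dimension above two. Tomon \cite{T22} showed that this loss is unavoidable for several basic problems. All of his examples have large cliques, and the best known examples with bounded clique number lose far fewer logarithms. In this paper, we prove that this difference is genuine: with bounded clique number, roughly half of the logarithms can be saved.

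Throughout, boxes are closed and axis-parallel, and logarithms are in base 2. We write $\alpha(G)$, $\omega(G)$, $\chi(G)$ and $\chi_f(G)$ for the independence, clique, chromatic and fractional chromatic numbers of a graph $G$. Recall that $\chi_f(G)\leq k$ if there is a random independent set containing each vertex with probability at least $1/k$.

\subsection{Independence number}

Let $G$ be the intersection graph of $n$ boxes in $\mathbb{R}^d$, and let $\omega=\omega(G)\geq 2$. In the plane, Asplund and Gr\"unbaum \cite{AG60} proved that $\chi(G)=O(\omega^2)$, which Chalermsook and Walczak \cite{CW21} improved to $O(\omega\log\omega)$. For $d\geq 3$, divide-and-conquer then gives
\begin{equation}\label{eq:dc}
\chi(G)=O_d\big(\omega(\log \omega)(\log n)^{d-2}\big),
\end{equation}
see \cite{T22}. In particular, $\alpha(G)=\Omega(n/(\log n)^{d-2})$ if $\omega$ is bounded.

In the other direction, Tomon \cite{T22} constructed graphs with $\omega=O(\log n/\log\log n)$ and $n/\alpha(G)\geq \omega(\log n)^{d-2-o(1)}$. For bounded $\omega$, he recently showed \cite{T26} that in dimension $d=6h-3$ there are triangle-free examples with $n/\alpha(G)\geq(\log n)^{h-o(1)}$. Thus the exponent $d-2$ is correct for triangle-free graphs when $d=3$. In higher dimensions, it remained the best known upper bound, even in the triangle-free case \cite{T26}. Our main result replaces it with $d/2$.

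\begin{theorem}\label{thm:ind}
For every $d\geq 3$ and $\eps>0$, there exists $C>0$ such that the following holds. If $G$ is the intersection graph of $n\geq 2$ boxes in $\mathbb{R}^d$ and $\omega=\omega(G)$, then
$$\frac{n}{\alpha(G)}\leq\chi_f(G)\leq C\omega^C(\log n)^{d/2+\eps}.$$
\end{theorem}

So for $d\geq 5$, every construction with $n/\alpha(G)\geq (\log n)^{d-2-o(1)}$ has clique number at least a positive power of $\log n$. We do not know whether the exponent $d/2$ is optimal.

\subsection{Coloring number}

Burling \cite{B65} proved that triangle-free intersection graphs of boxes in $\mathbb{R}^3$ can have chromatic number $\Omega(\log\log n)$. The question of how much faster the chromatic number can grow was raised in \cite{T22}, and the construction of \cite{T26} gives the lower bound $(\log n)^{(d+3)/6-o(1)}$ for $d=6h-3$. We obtain the following upper bound, which improves \eqref{eq:dc} for bounded $\omega$ and every $d\geq 7$.

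\begin{theorem}\label{thm:col}
For every $d\geq 3$ and $\eps>0$, there exists $C>0$ such that the intersection graph $G$ of any $n\geq 2$ boxes in $\mathbb{R}^d$ satisfies
$$\chi(G)\leq C\omega(G)^C(\log n)^{d/2+1+\eps}.$$
\end{theorem}

\subsection{Piercing and Ramsey numbers}

Let $\tau$ be the smallest number of points piercing a family of boxes, and let $\nu$ be the largest number of pairwise disjoint members. Zerbib \cite{Z26} recently proved that $\tau=O(\nu)$ in the plane, while for $d\geq 3$ the ratio $\tau/\nu$ can be as large as $(\log\nu)^{d-2-o(1)}$ \cite{T22}. If $d\geq 5$, this ratio cannot be reached by families in which every point is covered a bounded number of times.

\begin{theorem}\label{thm:ramsey}
For every $d\geq 3$ and $\eps>0$, there exists $C>0$ such that the following holds. If a family of $n$ boxes in $\mathbb{R}^d$ has at most $\nu$ pairwise disjoint members and at most $\omega$ members through any point, then
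$$\tau\leq n\leq C\omega^C\nu(\log 2\nu)^{d/2+\eps}.$$
\end{theorem}

In the language of the Ramsey problem for boxes, studied by Larman, Matou\v sek, Pach and T\"or\H{o}csik \cite{LMPT94}, this says that for fixed $r$, any $t(\log t)^{d/2+o(1)}$ boxes contain $r$ pairwise intersecting or $t$ pairwise disjoint members.

\section{The main theorem}

The three theorems above follow from the next statement.

\begin{theorem}\label{thm:main}
For every $d\geq 3$ and $\eps>0$, there exist $\gamma>0$ and $n_0$ such that the following holds. If $G$ is the intersection graph of $n\geq n_0$ boxes in $\mathbb{R}^d$ and $\omega(G)\leq(\log n)^\gamma$, then $\chi_f(G)\leq(\log n)^{d/2+\eps}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:ind}]
We may assume that $n\geq n_0$. If $\omega\leq(\log n)^\gamma$, apply Theorem \ref{thm:main}. Otherwise, \eqref{eq:dc} gives $\chi_f(G)\leq\chi(G)=O_d(\omega^{2+d/\gamma})$.
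\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:col}]
Take a random independent set containing each vertex with probability at least $1/\chi_f(G)$. With positive probability, $\lceil 2\chi_f(G)\ln n\rceil$ independent copies of it cover all vertices. Now apply Theorem \ref{thm:ind}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ramsey}]
Pairwise intersecting boxes have a common point, so Theorem \ref{thm:ind} gives $n\leq C\omega^C\nu(\log n)^{d/2+\eps}$ for $n\geq 2$. If $n\leq(2\nu)^2$, we are done. Otherwise $\sqrt n\leq C\omega^C(\log n)^{d/2+\eps}$, so $n=O(\omega^{3C})$.
\end{proof}

Let us outline the proof of Theorem \ref{thm:main}. Every box has a \emph{level} in each coordinate, which is the logarithm of its side length. There are about $\log n$ levels. In each coordinate we keep only about $\sqrt{\log n}$ of them, forming a random Cantor set. Roughly, this destroys all edges at which the levels of a neighbor in some coordinates determine its levels in as many other coordinates.

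We show that the remaining edges can be properly colored with $(\log n)^{O(\eps)}$ colors. If they cannot, there is a subfamily in which boxes have neighbors at many different scales, with side lengths that can be varied rather freely. By walking in this subfamily, we can move the endpoints of a box in prescribed directions. We eventually reach two boxes whose projections on every axis are nested or almost share an endpoint. But such pairs can be given different colors in advance, using only $\omega^{O(1)}$ colors.

Some of the ingredients are classical. Coloring nested pairs by the lengths of chains goes back to \cite{AG60}, and the random Cantor set is Mandelbrot's fractal percolation \cite{M74}. The final selection rule resembles the argument bounding the fractional chromatic number by the local chromatic number \cite{KPS05}. Coloring by scales was used for overlap graphs of rectangles by Krawczyk, Pawlik and Walczak \cite{KPW15}.

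\section{Labels and frames}

Fix $d$ and $0<\eps<1/2$. A \emph{constant} is a number depending only on $d$ and $\eps$. We use a small constant $\eta>0$, specified in Section \ref{sec:frames}, and a sufficiently small constant $0<\gamma\leq\eta$. We always assume that $n$ is sufficiently large.

We may assume that on each axis, the endpoints of the projections are distinct integers in $[1,2n]$. Let $L$ be the smallest power of 2 larger than $\log(2n)$, and set
$$R=\lceil(\log L)^2\rceil.$$
Let $\omega=\omega(G)\leq L^\gamma$. We will show that $\chi_f(G)\leq 2L^{d/2+(d+4)\eps}$, which suffices as $\eps$ is arbitrary.

For a box $v$ and $c\in[d]$, let $v_c$ be the projection of $v$ on the $c$-th axis. The \emph{level} of $v$ in coordinate $c$ is
$$s_c(v)=\lfloor\log|v_c|\rfloor\in\{0,\dots,L-1\},$$
and we write $s(v)=(s_1(v),\dots,s_d(v))$. Each coordinate $c$ has two \emph{sides} $\phi$, left and right. Let $f_\phi(v)$ be the left endpoint of $v_c$ for the left side, and minus the right endpoint for the right side. Thus $v_c\subsetneq u_c$ if $f_\phi(v)>f_\phi(u)$ for both sides of $c$.

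\subsection{Stable pairs}

The \emph{anchor} $p_c(v)$ is the smallest multiple of $2^{s_c(v)}$ in $v_c$. The \emph{first coloring} assigns to $v$ the residues of the numbers $p_c(v)/2^{s_c(v)}$ modulo 5, for $c\in[d]$. If two intersecting boxes have the same color and the same level in coordinate $c$, then they have the same anchor in this coordinate.

Call an ordered pair $(x,y)$ of distinct boxes \emph{stable} if for every $c\in[d]$, one of the following holds.
\begin{enumerate}
\item[(S1)] $x_c\supset y_c$.
\item[(S2)] $x_c\subset y_c$.
\item[(S3)] $s_c(x)=s_c(y)$ and $p_c(x)=p_c(y)$.
\item[(S4)] For some side $\phi$ of $c$ and some multiple $\rho\in[0,2]$ of $\eta$,
$$|s_c(x)-s_c(y)|\leq L^\rho\quad\text{and}\quad|f_\phi(x)-f_\phi(y)|\leq 2^{s_c(x)-2\omega L^\rho}.$$
\end{enumerate}

\begin{lemma}\label{lem:stable}
There is a coloring of the boxes with at most $L^\eps$ colors in which no stable pair is monochromatic.
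\end{lemma}

\begin{proof}
For each stable pair, record for every $c$ one alternative that holds, together with $\phi$ and $\rho$ in case (S4). The number of possible records is a constant $K$. The pairs with a given record form a digraph. Suppose that it contains a directed path with $\omega+1$ vertices. We claim that their projections pairwise intersect in every coordinate $c$.

This is clear in cases (S1)--(S3). In case (S4), let $s$ be the smallest level on the path. All levels on the path are at most $s+\omega L^\rho$, so any two values of $f_\phi$ differ by at most $\omega 2^{s-\omega L^\rho}<2^s$. As all the intervals have length at least $2^s$, they pairwise intersect.

Hence the path is a clique of size $\omega+1$, which is impossible. By the Gallai--Roy theorem \cite{G68,R67}, a digraph with no directed path on $\omega+1$ vertices is $\omega$-colorable. The product of these colorings uses at most $\omega^K\leq L^\eps$ colors.
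\end{proof}

We call this the \emph{second coloring}. From now on, an \emph{edge} is an edge of $G$ whose ends agree in both the first and the second coloring. The ends of an edge have different level vectors, as otherwise they form a stable pair. We orient the edge so that its tail has the lexicographically larger level vector.

\subsection{Labels}

Consider an edge. Let $P$ be the set of coordinates in which its tail has the larger level, and let $Q$ be the set of those in which its head has the larger level. In all other coordinates, its ends have the same level and anchor.

For $c\in P\cup Q$, call the end $u$ with the larger level the \emph{big end}, and the other end $v$ the \emph{small end}. The \emph{offset} in coordinate $c$ is $s_c(u)-s_c(v)$. For a side $\phi$ of $c$, the \emph{drift} is
$$D_\phi=f_\phi(v)-f_\phi(u).$$
This is a nonzero integer. As $u_c$ and $v_c$ intersect, we have $-|v_c|\leq D_\phi\leq|u_c|$. Set $h_\phi=\lfloor\log|D_\phi|\rfloor-s_c(v)$.

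For $t\geq1$, let $\langle t\rangle$ be the largest multiple of $\eta$ such that $L^{\langle t\rangle}\leq t$. The \emph{label} of the edge consists of
\begin{itemize}
\item the sets $P$ and $Q$;
\item for each $c\in P\cup Q$, the number $\lambda_c=\langle s_c(u)-s_c(v)\rangle$;
\item for each side $\phi$ of such a coordinate, the sign of $D_\phi$, whether $h_\phi\geq0$, and the number $\mu_\phi=\langle\max\{1,|h_\phi|\}\rangle$.
\end{itemize}
All of the numbers $\lambda_c,\mu_\phi$ are in $[0,1]$, so the number of possible labels is a constant.

A pair $(c,\lambda)$ \emph{covers} a label if $c\in P\cup Q$ and $\lambda_c=\lambda$. The \emph{weight} $\operatorname{wt}(\Lambda)$ of a set $\Lambda$ of labels is $\eta$ times the smallest number of pairs needed to cover $\Lambda$. Weight is monotone and subadditive.

\begin{lemma}\label{lem:light}
If $\operatorname{wt}(\Lambda)\leq\eps$, then the graph of edges with labels in $\Lambda$ has a proper coloring with at most $L^{2\eps}$ colors.
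\end{lemma}

\begin{proof}
An edge covered by $(c,\lambda)$ has offset in $[L^\lambda,L^{\lambda+\eta})$ in coordinate $c$. So these edges are properly colored by $\lfloor s_c(v)/L^\lambda\rfloor$ modulo $\lfloor L^\eta\rfloor+2$, which uses at most $L^{2\eta}$ colors. Take the product of at most $\eps/\eta$ such colorings.
\end{proof}

Next, we show that a set of labels of large weight contains a long and well-structured sequence. Set $A=\lceil 2d/\eps\rceil$. A sequence of vectors $z_0,\dots,z_{3d}$ is a \emph{ladder} if
$$|z_{i+1}(c)-z_i(c)|\geq A\|z_i-z_0\|_\infty$$
for all $0\leq i<3d$ and all coordinates $c$. For nonempty $J\subset[d]$, define the weight of $X\subset(\eta\mathbb{Z}\cap[0,1])^J$ as $\eta$ times the smallest number of axis-parallel hyperplanes covering $X$. The part of $X$ in an axis-parallel slab of width $t$ has weight at most $t+\eta$.

\begin{lemma}\label{lem:scales}
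For all $0<\sigma,\kappa\leq1$, there exists $\xi=\xi(\sigma,\kappa)\in(0,\kappa/10]$, independent of $\eta$, with the following property. If $\eta\leq\xi$ and $X$ has weight at least $\sigma$, then there is a sequence of points of $X$ such that
\begin{enumerate}
\item[(1)] every coordinate is monotone along the sequence, its consecutive values differ by at least $\xi$, and any two of its values differ by at most $\kappa/2$;
\item[(2)] the sequence is divided into 12 consecutive blocks, each containing a ladder running forwards and a ladder running backwards as subsequences.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove the following by induction on $h$. For every $0<\sigma\leq 1$ there are $\delta_1,\dots,\delta_h>0$ such that if $\eta\leq\min\delta_i$ and $X$ has weight at least $\sigma$, then there are points $z_a\in X$ for $a\in[12]^h$, and sign vectors $e_1,\dots,e_h\in\{\pm1\}^J$, with two properties:
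\begin{itemize}
\item if $a$ and $b$ first differ in position $i$ and $a_i<b_i$, then $e_i(c)(z_b(c)-z_a(c))\geq A\delta_i$ for every $c$;
\item if $a$ and $b$ agree in the first $i\geq1$ positions, then $\|z_a-z_b\|_\infty\leq\delta_i$.
\end{itemize}

The case $h=0$ is trivial. For $h\geq 1$, let $N$ be large in terms of $d$ and $h$, and let $\delta_1=\sigma/(2Nd(2A+4))$. Cover $[0,1]^J$ by at most $(2/\delta_1)^d$ cubes of side $\delta_1$. Call a cube \emph{heavy} if its part of $X$ has weight at least $\sigma(\delta_1/2)^d/2$. The heavy cubes together have weight at least $\sigma/2$.

The cubes within distance $A\delta_1$ of a given cube in some coordinate lie in at most $d$ slabs of width $(2A+3)\delta_1$. So their total weight is at most $d(2A+4)\delta_1=\sigma/(2N)$. Hence we can greedily choose $N$ heavy cubes that are pairwise at least $A\delta_1$ apart in every coordinate. Apply the induction hypothesis in each of them. By the pigeonhole principle and the Erd\H{o}s--Szekeres theorem \cite{ES35}, some 12 of these cubes have the same sign vectors and form a sequence that is monotone in every coordinate. This completes the induction.

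Now pass to a cube of side $\kappa/2$ in which $X$ has weight at least $\sigma(\kappa/4)^d$, and apply the above with $h=2^d(3d+1)$. There are $3d+1$ positions with the same sign vector. Fixing the entries in all other positions, we get points indexed by $[12]^{3d+1}$. Order them lexicographically, and divide them into blocks by the first entry. Then (1) holds with $\xi=\min\{\kappa/10,\delta_1,\dots,\delta_h\}$. In the block with first entry $b$, the indices
$$(b,1,\dots,1,1),\quad(b,1,\dots,1,2),\quad(b,1,\dots,2,1),\quad\dots,\quad(b,2,1,\dots,1)$$
give a ladder running forwards. Exchanging 1 and 2 in the last $3d$ entries gives one running backwards.
\end{proof}

\subsection{Frames}\label{sec:frames}

We now fix the constants. Let
$$\sigma=\frac{\eps}{2(2d+1)108^d},\qquad\kappa_0=\frac{\eps}{4d},\qquad\kappa_{j+1}=\frac{\xi(\sigma,\kappa_j)}{10},\qquad\eta=\kappa_{2d+1}.$$
Let $0\leq j\leq2d$, and consider a label and a side $\phi$ of a coordinate $c\in P\cup Q$. With respect to $j$, we say that $\phi$ is
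\begin{itemize}
\item \emph{loose} if $h_\phi\geq0$ and $\mu_\phi\geq\lambda_c-\kappa_{j+1}$;
\item \emph{tight} if either $h_\phi\geq0$ and $\mu_\phi\leq\lambda_c-\kappa_j$, or $h_\phi<0$ and $\mu_\phi\leq\lambda_c+\kappa_{j+1}$;
\item \emph{flush} if $h_\phi<0$ and $\mu_\phi\geq\lambda_c+\kappa_j$.
\end{itemize}
The side has one of these three \emph{statuses} unless $\kappa_{j+1}<|\lambda_c-\mu_\phi|<\kappa_j$. There are at most $2d$ sides, so for each label there is a $j$ with respect to which every side has a status.

A \emph{frame} consists of an index $j$ and a sequence of labels, divided into blocks $B_1,\dots,B_{12}$, such that
\begin{itemize}
\item all its labels have the same $P$ and $Q$, and each side has a status with respect to $j$;
\item the status of each side and the sign of its drift are the same for all its labels;
\item the vectors $(\lambda_c)_{c\in P\cup Q}$ have all entries at least $\kappa_0$, and satisfy (1) and (2) of Lemma \ref{lem:scales} with $\kappa=\kappa_j$ and $\xi=10\kappa_{j+1}$.
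\end{itemize}
The number of frames is a constant.

\begin{lemma}\label{lem:frame}
Every set of labels of weight more than $\eps$ contains a frame.
\end{lemma}

\begin{proof}
The labels with some $\lambda_c<\kappa_0$ have weight at most $d(\kappa_0+\eta)\leq\eps/2$. Classify the others by $(P,Q)$, the signs of the drifts, a suitable $j$, and the statuses. There are at most $3^d4^d(2d+1)9^d$ classes, so one has weight at least $\sigma$. Apply Lemma \ref{lem:scales} to this class.
\end{proof}

Given a frame, put $Z=L^{\kappa_{j+1}}$, so that $\omega,R,L^\eta\leq Z$. The \emph{scale} of a label in coordinate $c$ is $L^{\lambda_c}$. When $c$ is clear from the context, we write $s$ for $s_c$. We also write $\lb,\ub$ for the smallest and largest scale in the frame, and $\lb_i,\ub_i$ for the smallest and largest scale in $B_i$. Then
\begin{itemize}
\item the scales of any two labels of the frame differ by a factor of at least $Z^{10}$;
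\item $\lb\geq Z^{100}$ and $\ub\leq L^{\kappa_j/2}\lb$, where $L^{\kappa_j/2}\geq Z^{50}$.
\end{itemize}
Consider an edge with label in the frame, having scale $b$, big end $u$ and small end $v$ in coordinate $c$. The definitions give the following bounds.
\begin{enumerate}
\item[(E1)] $b\leq s(u)-s(v)\leq Zb$, and $|D_\phi|\leq2^{s(u)+1}$ for both sides $\phi$.
\item[(E2)] If $\phi$ is loose, then $D_\phi\geq2^{s(v)+b/Z}$.
\item[(E3)] If $\phi$ is tight, then $2^{s(v)-Z^2b}\leq|D_\phi|\leq2^{s(v)+\lb/Z}$.
\item[(E4)] If $\phi$ is flush, then $|D_\phi|\leq2^{s(v)-Z^{40}\ub}$.
\end{enumerate}
In (E2), the drift is positive because $D_\phi\geq-|v_c|$. The two drifts of a coordinate sum to $|u_c|-|v_c|$, so by (E1) and (E3), at most one side of each coordinate is tight.

Divide the coordinates of $P\cup Q$ with no flush side into four \emph{groups} $P^+,P^-,Q^+,Q^-$. The letter tells whether the coordinate is in $P$ or $Q$. The sign is $+$ if the scales increase along the frame, and $-$ if they decrease. The definition of a frame, and everything proved about it below, is preserved by the \emph{symmetry}
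$$\text{head}\leftrightarrow\text{tail},\qquad P^+\leftrightarrow Q^-,\qquad P^-\leftrightarrow Q^+,\qquad B_i\leftrightarrow B_{13-i}.$$

Walks may traverse edges in either direction. A \emph{$P$-detour} from a box $w$ is a walk $w,\dots,w',x$ with at most $R$ edges, satisfying the following.
\begin{enumerate}
\item[(D1)] The last edge has tail $x$ and label in $B_8$. All other edges have labels in $B_9\cup B_{10}\cup B_{11}$.
\item[(D2)] The level vectors of $w$ and $w'$ are equal. In every coordinate of $P^+$, no vertex between $w$ and $w'$ has larger level than $w$.
\item[(D3)] For every tight side $\phi$ of a coordinate in $P^-$, we have $f_\phi(w)-f_\phi(w')\geq2^{s(w)+\lb}$.
\end{enumerate}
A \emph{$Q$-detour} is defined by applying the symmetry. The \emph{third coloring} records, for each box and each frame, whether there is a $P$-detour from the box, and whether there is a $Q$-detour from it. This coloring uses a constant number of colors.

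\section{Sampling and cleaning}

Keep each dyadic subinterval of $\{0,\dots,L-1\}$ of size less than $L$ independently with probability $p=2^{-1/2-\eps}$. Let $S$ be the set of integers for which all such intervals containing them are kept. Then $\mathbb{P}(t\in S)=L^{-1/2-\eps}$ for every $t$. If $1\leq a\leq b<L$, and $I$ is a set of diameter at most $a$ at distance at least $b$ from $t$, then
\begin{equation}\label{eq:cantor}
\mathbb{P}(I\cap S\neq\emptyset\mid t\in S)\leq4(a/b)^{1/2+\eps}.
\end{equation}
Indeed, $I$ meets at most two dyadic intervals of size $2^{\lceil\log a\rceil}$. Each of them is contained in at least $\log(b/a)-1$ dyadic intervals of size at most $b$, none of which contains $t$.

Let $S_1,\dots,S_d$ be independent copies of $S$. A box $v$ is \emph{sampled} if $s(v)\in S_1\times\dots\times S_d$.

We now describe the edges that sampling is likely to destroy. A \emph{test} for a label consists of a choice of an end (head or tail), disjoint sets $T,U\subset P\cup Q$ with $U\neq\emptyset$, and multiples of $\eta$, denoted by $\alpha_c\in[0,\lambda_c]$ for $c\in T$ and $\beta_c\in[0,\lambda_c]$ for $c\in U$, such that
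\begin{equation}\label{eq:test}
\Big(\frac12-\eps\Big)\sum_{c\in T}(\lambda_c-\alpha_c)+(d+1)\eta\leq\Big(\frac12+\eps\Big)\sum_{c\in U}(\lambda_c-\beta_c).
\end{equation}
The number of tests is a constant. Let $E$ be a set of edges, and let $gw\in E$ be an edge with this label whose chosen end is $g$. It \emph{passes} the test in $E$ if there is an edge $gw'\in E$ with the same label, whose chosen end is also $g$, such that
\begin{align*}
|s_c(w')-s_c(w)|&\leq L^{\alpha_c}&&\text{for every }c\in T,\\
s_c(w')&\leq s_c(w)-L^{\beta_c}&&\text{for some }c\in U.
\end{align*}
Otherwise, it \emph{fails at $g$}. An edge of $E$ is \emph{rich in $E$} if it passes every test for its label.

\begin{lemma}\label{lem:sample}
Fix $E$, a test, and a box $g$. Conditioned on $g$ being sampled, the probability that $w$ is sampled for some edge $gw\in E$ failing the test at $g$ is $O(L^{-\eta})$.
\end{lemma}

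\begin{proof}
For $c\in T$, the possible values of $s_c(w)$ lie in an interval of length $L^{\lambda_c+\eta}$. Cut it into at most $2L^{\lambda_c+\eta-\alpha_c}$ pieces of length at most $L^{\alpha_c}$, and classify the failing edges by the pieces containing their $T$-levels.

If $gw$ and $gw'$ are in the same class, then $|s_c(w)-s_c(w')|<L^{\beta_c}$ for all $c\in U$, as otherwise one of them would pass. Moreover, $|s_c(w)-s_c(g)|\geq L^{\lambda_c}$ for $c\in T\cup U$. Applying \eqref{eq:cantor} in each of these coordinates and summing over the classes, the probability is $O(L^\theta)$, where
$$\theta=\sum_{c\in T}(\lambda_c+\eta-\alpha_c)-\Big(\frac12+\eps\Big)\Big(\sum_{c\in T}(\lambda_c-\alpha_c)+\sum_{c\in U}(\lambda_c-\beta_c)\Big).$$
By \eqref{eq:test}, we have $\theta\leq-\eta$.
\end{proof}

Let $V$ be a set of boxes, let $E$ be a set of edges with both ends in $V$, and let $\Lambda$ be the set of labels of $E$. \emph{Cleaning} $(V,E)$ is the following deterministic process. Start with $V_0=V$ and $E_0=E$. For $i=0,\dots,R-1$:
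\begin{itemize}
\item \emph{discard} the edges of $E_i$ that are not rich in $E_i$;
\item let $V_{i+1}$ consist of those $v\in V_i$ which, for every $\ell\in\Lambda$, are the head of an edge with label $\ell$ that is rich in $E_i$, and also the tail of such an edge;
\item let $E_{i+1}$ consist of the edges that are rich in $E_i$ and have both ends in $V_{i+1}$.
\end{itemize}
The next lemma is the geometric core of the paper. We prove it in Section \ref{sec:walks}.

\begin{lemma}\label{lem:key}
If $V$ is monochromatic in each of the three colorings and $\operatorname{wt}(\Lambda)>\eps$, then $V_R=\emptyset$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start with the color classes of the product of the three colorings, each with all edges inside it. We refine these classes repeatedly. Suppose that a current class $(V,E)$ has a label set $\Lambda$ of weight more than $\eps$. Clean it. By Lemma \ref{lem:key}, each $v\in V$ lies in $V_i\setminus V_{i+1}$ for some $i<R$. Give $v$ a new color consisting of $i$, a label $\ell$ responsible for its removal, and whether it failed to be a head or a tail. This uses $O(R)$ colors.

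Consider an edge of $E$ with label $\ell$ whose ends both received the same color, with entries $i$ and $\ell$. Both ends are in $V_i$, so the edge was either discarded in an earlier step or belongs to $E_i$. In the latter case, it is not rich in $E_i$, since one of its ends is a head and the other is a tail. So it is discarded in either case. Replace $(V,E)$ by the new color classes, each with the edges of $E$ inside it that were not discarded. Each of them has fewer labels than $(V,E)$.

After a constant number of refinements, every class has a label set of weight at most $\eps$, and we apply Lemma \ref{lem:light} to it. Altogether, we get a coloring with at most
$$O(1)\cdot L^\eps\cdot R^{O(1)}\cdot L^{2\eps}\leq L^{4\eps}$$
colors in which every monochromatic edge of $G$ was discarded at some point.

Choose one of the colors uniformly at random, and independently choose $S_1,\dots,S_d$. Let $I$ be the set of sampled boxes $g$ of the chosen color for which there is no sampled $w$ such that $gw$ was discarded and failed a test at $g$. Every discarded edge failed a test at one of its ends, so $I$ is independent in $G$.

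Each box takes part in $O(R)$ steps of cleaning. By Lemma \ref{lem:sample}, a sampled box of the chosen color is excluded from $I$ with probability $O(RL^{-\eta})\leq1/2$. Hence each box belongs to $I$ with probability at least $\frac12L^{-4\eps}L^{-d(1/2+\eps)}$, as required.
\end{proof}

\section{The walks}\label{sec:walks}

In this section, we prove Lemma \ref{lem:key}. Suppose that $V_R\neq\emptyset$. By Lemma \ref{lem:frame}, $\Lambda$ contains a frame, which we fix. From any vertex of $V_{r+1}$, we can move along an edge with any prescribed label of the frame, towards its head or towards its tail as we wish, and arrive in $V_r$. This edge can be chosen to be rich in $E_r$.

All walks below have at most $3R$ edges, with labels in the frame. We repeatedly use the following consequences of (E1), in a fixed coordinate of $P\cup Q$.
\begin{itemize}
\item If all scales on a walk are at most $b$, then the levels of its vertices differ by at most $Z^3b$.
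\item If all levels on a walk are at most $t$, then each $f_\phi$ changes by at most $2^{t+Z}$ along it.
\end{itemize}

Our aim is to find a walk whose ends form a stable pair. We first show that the tight sides of one group can be moved in any prescribed directions. This is the only place where richness is used.

\begin{lemma}\label{lem:steer}
Let $\Gamma$ be a group and let $B_i$ be a block. Choose a sign $\theta_\phi\in\{\pm1\}$ for every tight side $\phi$ of a coordinate in $\Gamma$. For every $v\in V_{r+5d}$, there is a walk from $v$ to some $v'\in V_r$, with at most $5d$ edges and labels in $B_i$, such that for every such side,
$$\theta_\phi\big(f_\phi(v')-f_\phi(v)\big)\geq2^{\max\{s(v),s(v')\}+\lb_i}.$$
\end{lemma}

\begin{proof}
An edge has the same big end in all coordinates of $\Gamma$. We say that we \emph{ascend} if we move to the big end, and \emph{descend} otherwise. Let $\ell_0,\dots,\ell_{3d}$ be a ladder in $B_i$ along which the scales of $\Gamma$ increase. Each coordinate has at most one tight side, so we identify the tight sides with their coordinates. Let $Y_1$ be the set of these, and let $v_0=v$.

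The walk is built in $|Y_1|$ rounds. In round $k$, we are at $v_{k-1}$, and $Y_k$ is the set of sides not yet settled. Put
$$\ell'=\ell_{3d-2k+1}\qquad\text{and}\qquad\ell''=\ell_{3d-2k+2}.$$
Split $Y_k$ into two parts according to whether $\theta_\phi$ equals the sign of the drift. For a part $Y$, let $W(Y)=\sum_{c\in Y}(\lambda_c(\ell'')-\lambda_c(\ell'))$. Name the parts $T_k$ and $U_k$ so that $W(T_k)\leq W(U_k)$. Then $U_k\neq\emptyset$.

We claim that $T_k$ and $U_k$, with $\alpha_c=\lambda_c(\ell_0)$ and $\beta_c=\lambda_c(\ell')$, satisfy \eqref{eq:test} for the label $\ell''$. Let $\Delta=\|\lambda(\ell')-\lambda(\ell_0)\|_\infty\geq\eta$. The left hand side of \eqref{eq:test} is at most
$$(1/2-\eps)W(U_k)+d\Delta+(d+1)\Delta.$$
By the ladder property, $2\eps W(U_k)\geq2\eps A\Delta\geq4d\Delta$, which proves the claim.

Round $k$ consists of five edges.
\begin{enumerate}
\item[(a)] Ascend along an edge with label $\ell_k$.
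\item[(b)] Traverse an edge with label $\ell_0$, in the direction for which the change of $f_\phi$ has sign $\theta_\phi$ for all $\phi\in U_k$. This is the \emph{main edge} of the round.
\item[(c)] Descend along an edge with label $\ell_k$, and call the vertex reached $w_k$.
\item[(d)] Ascend along a rich edge with label $\ell''$. Then descend to a vertex $v_k$ along the edge provided by the above test, where the chosen end is the big end.
\end{enumerate}
In every coordinate of $T_k$, the levels of $v_k$ and $w_k$ differ by at most the scale of $\ell_0$. In some coordinate of $U_k$, the level of $v_k$ is below that of $w_k$ by at least the scale of $\ell'$. Declare one such coordinate settled, and remove it from $Y_k$ to get $Y_{k+1}$. Let $v'$ be the last vertex of the last round.

Fix a side $\phi$, settled in round $m$. Let $a_k$ be the scale of $\ell_k$ in its coordinate, so $a_{k+1}\geq Z^{10}a_k$. Let $M_k$ be the absolute value of the drift of the $k$-th main edge at $\phi$. By (E1) and (E3),
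\begin{equation}\label{eq:main}
\max\{s(v_{k-1}),s(w_k)\}+a_k/2\leq\log M_k\leq s(w_k)+2Za_k.
\end{equation}
Let $M=\max_{k\leq m}M_k$. We show that every edge of the walk either is a main edge changing $f_\phi$ in the direction $\theta_\phi$, or changes $f_\phi$ by at most $M2^{-a_1/4}$.

First, consider a main edge of round $k\leq m$ that goes in the wrong direction. Then $\phi\in T_k$ and $k<m$. By \eqref{eq:main},
$$\log M_{k+1}\geq s(w_k)-a_0+a_{k+1}/2\geq\log M_k+a_1/4.$$
Second, consider an edge of the first $m$ rounds that is not a main edge. Its small end is $v_{k-1}$ or $w_k$ for some $k\leq m$, or it is $v_m$, whose level is below that of $w_m$. So the bound follows from (E3) and \eqref{eq:main}. Finally, $s(v_m)\leq s(w_m)-a_{3d-2m+1}$, and later rounds only use scales at most $a_{3d-2m}$. Hence all vertices of the later rounds have level less than $s(w_m)$, and the bound follows from (E1) and \eqref{eq:main}.

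In particular, a main edge attaining $M$ goes in the right direction, and so $\theta_\phi(f_\phi(v')-f_\phi(v))\geq M/2$. As $M\geq\max\{M_1,M_m\}$ and $s(v')\leq s(w_m)$, inequality \eqref{eq:main} gives $\log M\geq\max\{s(v),s(v')\}+a_1/2$. Since $a_1/2-1\geq\lb_i$, this finishes the proof.
\end{proof}

If both $P^+$ and $P^-$ are nonempty, then moving the sides of one group with Lemma \ref{lem:steer} may cause large changes in the other. Detours overcome this difficulty, as they move the sides in $P^-$ and then return to exactly the same levels. They exist because there are only $L^d$ level vectors.

\begin{lemma}\label{lem:detour}
There is a $P$-detour and a $Q$-detour from every vertex of $V$.
\end{lemma}

\begin{proof}
By symmetry, it is enough to consider $P$-detours. As $V$ is monochromatic in the third coloring, it is enough to find a $P$-detour from a single vertex of $V$.

We grow a binary tree of walks of depth $d\log L+1$, starting at a vertex of $V_R$. At each node $v$, apply Lemma \ref{lem:steer} with the group $P^-$ and the block $B_{10}$ twice, once with all signs $+1$ and once with all signs $-1$. This gives walks from $v$ to vertices $v^+$ and $v^-$. From each of them, move to the head of an edge with label in $B_9$. The two vertices reached are the children of $v$. Finally, from each leaf, move to the tail of an edge with label in $B_{11}$. Each branch has $O(\log L)=o(R)$ edges, so all these moves are available.

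There are more than $L^d$ branches, so two of them end in vertices $w,w'$ with the same level vector. Let $v$ be the node where they split, and say that $w$ is reached through $v^+$ and $w'$ through $v^-$. Walk from $w$ back to $v$, then on to $w'$, and then to the tail $x$ of an edge with label in $B_8$. This walk has at most $R$ edges and satisfies (D1).

In a coordinate of $P^+$, the levels of the vertices strictly between $w$ and $w'$ differ by at most $Z^3\ub_{10}$. The level of $w$ exceeds that of its neighbor on the walk by at least $\lb_{11}$. This gives (D2).

Now consider a tight side $\phi$ of a coordinate in $P^-$. Here, each edge with label in $B_9$ lowers the level by at least $\lb_9$. This is more than an application of Lemma \ref{lem:steer} and the final edge of a branch can raise it together. So all vertices after $v^+$ on the branch of $w$ have level less than $s(v^+)$. Therefore,
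$$f_\phi(w)-f_\phi(v)\geq2^{s(v^+)+\lb_{10}}-2^{s(v^+)+Z}\geq2^{s(w)+\lb}.$$
The same argument on the other branch gives $f_\phi(w')<f_\phi(v)$, and (D3) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
First, we observe that the ends $x,y$ of any of our walks satisfy (S3) or (S4) in every coordinate outside the four groups. If $c\notin P\cup Q$, then all vertices of the walk have the same level and anchor. If $c$ has a flush side $\phi$, choose a multiple $\rho$ of $\eta$ with $Z^3\ub\leq L^\rho\leq Z^4\ub$. All levels on the walk differ by at most $L^\rho$, so (E4) gives
$$|f_\phi(x)-f_\phi(y)|\leq3R\cdot2^{s(x)+L^\rho-Z^{40}\ub}\leq2^{s(x)-2\omega L^\rho}.$$
If all four groups are empty, then any edge with label in the frame is a stable pair, contradicting the choice of the second coloring. So assume that some group is nonempty.

Take $o\in V_R$, and construct a walk from $o$ in three steps.
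\begin{enumerate}
\item Apply Lemma \ref{lem:steer} with the group $P^+$, the block $B_7$ and all signs $-1$, reaching a vertex $o'$.
\item Move to the tail $w\in V$ of an edge with head $o'$ and label in $B_1$.
\item Follow a $P$-detour $w,\dots,w',x$, which exists by Lemma \ref{lem:detour}.
\end{enumerate}
Construct a second walk from $o$ symmetrically. That is, apply Lemma \ref{lem:steer} with $Q^-$ and $B_6$, move to the head of an edge with label in $B_{12}$, and follow a $Q$-detour, which has labels in $B_2\cup\dots\cup B_5$. Let $y$ be the end of this walk. Together, the two walks form a walk $\mathcal{W}$ from $y$ to $x$ with at most $3R$ edges. We show that
\begin{equation}\label{eq:goal}
f_\phi(y)>f_\phi(x)\quad\text{for both sides $\phi$ of every coordinate in }P^+\cup P^-.
\end{equation}

\medskip\noindent
\emph{Coordinates in $P^+$.} Here, $\lb_{i+1}\geq Z^{10}\ub_i$. Let $t=\max\{s(o),s(o')\}$. On the walk from $o$ to $y$, the first step stays at level at most $t+Z^3\ub_6$. The second step lowers the level by at least $\lb_{12}$, and the $Q$-detour raises it by at most $Z^3\ub_5$. On the walk from $o'$ to $w'$, all levels are at most $s(w)\leq t+Z\ub_1$, by (D2). Hence
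\begin{equation}\label{eq:small}
|f_\phi(y)-f_\phi(o)|+|f_\phi(o')-f_\phi(w')|\leq2^{t+Z^4\ub_6}.
\end{equation}
If $\phi$ is tight, then (E3) gives $|f_\phi(w')-f_\phi(x)|\leq2^{t+Z^4\ub_6}$ as well. On the other hand, Lemma \ref{lem:steer} gives $f_\phi(o)-f_\phi(o')\geq2^{t+\lb_7}$. This term dominates the others, so \eqref{eq:goal} holds.

Suppose that $\phi$ is loose. As $s(w')=s(w)>s(o')$, all vertices of $\mathcal{W}$ before its last one have level at most $s(w')+Z^4\ub_7$. Thus $|f_\phi(y)-f_\phi(w')|\leq2^{s(w')+Z^5\ub_7}$. By (E2), we have $f_\phi(w')-f_\phi(x)\geq2^{s(w')+\lb_8/Z}$, so \eqref{eq:goal} holds again.

\medskip\noindent
\emph{Coordinates in $P^-$.} Here, $\lb_i\geq Z^{10}\ub_{i+1}$. The part of $\mathcal{W}$ from $y$ to $o'$ uses no label from $B_1$, so its levels are at most $s(o')+Z^3\ub_2$. This is less than $s(o')+\lb_1\leq s(w)$. Hence
$$|f_\phi(y)-f_\phi(w)|\leq2^{s(w)+Z}.$$
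If $\phi$ is tight, then $|f_\phi(w')-f_\phi(x)|\leq2^{s(w)+\lb/Z}$ by (E3) and (D2). Both terms are dominated by $f_\phi(w)-f_\phi(w')$, which is at least $2^{s(w)+\lb}$ by (D3). So \eqref{eq:goal} holds.

Suppose that $\phi$ is loose. The levels between $w$ and $w'$ are at most $s(w)+Z^3\ub_9$, so $|f_\phi(y)-f_\phi(w')|\leq2^{s(w)+Z^4\ub_9}$. By (E2), we have $f_\phi(w')-f_\phi(x)\geq2^{s(w)+\lb_8/Z}$. This proves \eqref{eq:goal} in the last case.

\medskip
Thus $y_c\subsetneq x_c$ for every $c\in P^+\cup P^-$. By symmetry, $x_c\subsetneq y_c$ for every $c\in Q^+\cup Q^-$. In particular, $x\neq y$, and $(x,y)$ is a stable pair. But $x$ and $y$ are joined by a walk, so they agree in the second coloring. This contradiction shows that $V_R=\emptyset$.
\end{proof}

\section{Concluding remarks}

Let $e(d)$ be the infimum of those $e$ for which intersection graphs of $n$ boxes in $\mathbb{R}^d$ with any fixed clique number have fractional chromatic number $O((\log n)^e)$. Combining Theorem \ref{thm:ind} and \eqref{eq:dc} with the construction of \cite{T26}, for $d\geq3$ we have
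$$\left\lfloor\frac{d+3}{6}\right\rfloor\leq e(d)\leq\min\left\{\frac d2,\,d-2\right\}.$$
It remains open to determine $e(d)$ for $d\geq4$, and to decide whether the extra logarithm in Theorem \ref{thm:col} is needed.

The constant $1/2$ enters our proof in Lemma \ref{lem:steer}. The tight sides are split into two parts, and we have to change a level in one part while keeping the levels in the other part almost fixed. We can choose which part is which, but the two parts may be of equal size. For example, if the neighbors of a box all satisfy $s_1=s_2$, they can still realize about $L$ different pairs $(s_1,s_2)$. Keeping substantially more than $\sqrt L$ random levels in each coordinate does not eliminate all of these. Thus, an exponent below $d/2$ seems to require a choice of levels that is adapted to the family.

\end{document}
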